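\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
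\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Maximal splitting of folded flag varieties\\ and Schur positivity for branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple, simply connected group, not of type $A_{2n}$, and let $K$ be the
fixed group of a nontrivial diagram automorphism. We prove that, in every positive
characteristic, the flag variety of $G$ has a Frobenius splitting of maximal
multiplicity along the flag variety of $K$. We then use the factors of this splitting
to compare branching laws: the restriction to $K$ of an irreducible complex $G$-module
grows when its highest weight becomes more symmetric. This covers
$\Sp_{2n}\subset\SL_{2n}$ and $F_4\subset E_6$. The same proofs apply to
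$\SL_n\subset\SL_n\times\SL_n$, where they give the splitting theorem of Lauritzen and
Thomsen and Speyer's theorem on the Lam--Postnikov--Pylyavskyy conjecture.
\end{abstract}

\section{Introduction}

In \cite{LMP}, Lakshmibai, Mehta and Parameswaran asked how strongly a Frobenius
splitting can vanish on a subvariety. On a smooth variety $X$ in characteristic $p$ a
splitting is a section of $\omega_X^{1-p}$, and its order along a smooth subvariety $Y$
of codimension $d$ is at most $(p-1)d$. When this bound is attained, the splitting has
\emph{maximal multiplicity} along $Y$. They conjectured that such a splitting exists
for the diagonal of every flag variety. Lauritzen and Thomsen \cite{LT} proved this for
$\SL_n$, and Thomsen \cite{Th} for $\Sp_{2n}$.

A second problem about the square of a flag variety concerns its spaces of sections.
Let $\lambda_1,\lambda_2,\mu_1,\mu_2$ be dominant weights of $\SL_n(\CC)$ with
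$\lambda_1+\lambda_2=\mu_1+\mu_2$ and
$|\langle\mu_1-\mu_2,\beta^\vee\rangle|\leq|\langle\lambda_1-\lambda_2,\beta^\vee\rangle|$
for all roots $\beta$. The Lam--Postnikov--Pylyavskyy conjecture, stated in \cite{DP},
asserts that there is an embedding
\begin{equation}\label{LPP}
V(\lambda_1)\otimes V(\lambda_2)\hookrightarrow V(\mu_1)\otimes V(\mu_2).
\end{equation}
The case $\mu_1=\mu_2$ goes back to Okounkov \cite{Ok} and was settled in \cite{LPP}.
Speyer \cite{Sp} proved the full conjecture in 2026, using a new
Littlewood--Richardson rule and discrete convexity. A skew version is studied in \cite{LN}.

The diagonal is the fixed locus of the automorphism exchanging two factors, so both
problems make sense for any diagram automorphism $\theta$ of a simply connected
semisimple group $G$. In this paper we solve both for the following pairs, where
$K=G^\theta$ and $d$ is the codimension of the flag variety of $K$ in that of $G$.
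\begin{equation}\label{pairs}
\begin{array}{c|ccccc}
G & \SL_n\times\SL_n & \SL_{2n} & \Spin_{2n+2} & E_6 & \Spin_8\\ \hline
K & \SL_n & \Sp_{2n} & \Spin_{2n+1} & F_4 & G_2\\
d & n(n-1)/2 & n(n-1) & n & 12 & 6
\end{array}
\end{equation}
Here $n\geq2$. The last four columns account for all nontrivial diagram automorphisms
of simple groups outside type $A_{2n}$.

Our first result (Theorem \ref{thm:split}) is that the flag variety of $K$ is split
with maximal multiplicity in that of $G$, for every $p$. Our second and main result
(Theorem \ref{thm:branch}) is that over $\CC$
\begin{equation}\label{branch}
V(\lambda)|_K\hookrightarrow V(\mu)|_K
\end{equation}
whenever the values of $\lambda$ majorize those of $\mu$ on each $\theta$-orbit of
positive coroots. In the first column these are the theorems of \cite{LT} and
\cite{Sp}. For the two spin groups \eqref{branch} also follows from classical
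interlacing. The substantial new cases are $\Sp_{2n}\subset\SL_{2n}$, with no stable
range assumption, and $F_4\subset E_6$. In type $A_{2n}$ the embedding
\eqref{branch} can fail (Remark \ref{sharp}).

The construction is already visible for $\Sp_6\subset\SL_6$. In the alternating matrix
$$
\begin{pmatrix}
0&x_{12}&x_{13}&x_{14}&x_{15}&-1\\
-x_{12}&0&x_{23}&x_{24}&1&0\\
-x_{13}&-x_{23}&0&-1&0&0\\
-x_{14}&-x_{24}&1&0&0&0\\
-x_{15}&-1&0&0&0&0\\
1&0&0&0&0&0
\end{pmatrix}
$$
the variables on each superdiagonal span a minor. The product
$$
x_{12}x_{23}\cdot(x_{13}x_{24}-x_{14}x_{23})\cdot x_{14}\cdot x_{15}
$$
of these minors is an anticanonical section on the flag variety of $\SL_6$ with order
$d=6$ along the symplectic flags. Replacing a factor by its image under $\theta$ leaves
its lowest order term unchanged up to sign, but may change the line bundle to which it
belongs. A suitable number of such replacements in a high power of the product gives
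an operator which carries highest weight vectors from one line bundle to another and
keeps their initial monomials. No branching rule is needed.

Ordinary compatible splittings of $K$-orbit closures were constructed by He and
Thomsen \cite{HT} and by Bao and Song \cite{BS}. Polyhedral branching rules for several
symmetric pairs are given by Fei \cite{Fei}. Our use of the Steinberg module follows
\cite{Th}, and the use of squarefree initial monomials follows \cite{LMP,LT,Kn}. The idea
of explaining \eqref{LPP} through fusion products, which are dual to the filtration by
order along the diagonal, comes from the work of Chari, Fourier and Sagaki \cite{CFS}.
Two recent preprints on tensor products are close in spirit to \S\ref{sec:branch}:
\cite{DFA} works with fusion products, and \cite[\S6]{Aff} with a monomial order
compatible with exchanging the factors.

We do not settle the conjecture of \cite{LMP}, or the analogue of \eqref{LPP}, for the
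diagonal of any further group. The first column of \eqref{pairs} is included only
because it requires no separate argument.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field. In this section its characteristic
is $p>0$.

\subsection{Restriction of sections of high multiplicity}

Let $X$ be a smooth, connected, complete variety. Sections of $\omega_X^{1-p}$
correspond to $\cO_X$-linear maps $F_*\cO_X\to\cO_X$ \cite[\S1.3]{BK}. In local
coordinates $z$, the section $z^a(dz)^{1-p}$ acts by
\begin{equation}\label{local}
z^b\longmapsto z^{(a+b+\mathbf 1)/p-\mathbf 1}.
\end{equation}
Here $\mathbf 1=(1,\dots,1)$, and a monomial with a nonintegral exponent is zero.

\begin{Lemma}\label{lem:res}
Let $Y\subset X$ be a smooth connected closed subvariety of codimension $d$. Every
$\varphi\in H^0(X,\cI_Y^{(p-1)d}\otimes\omega_X^{1-p})$ preserves $\cI_Y$, and so induces
a section $\res\varphi$ of $\omega_Y^{1-p}$. If $(x,y)$ are local coordinates with
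$Y=\{x=0\}$, then
$$
\res\Big(\sum_a\varphi_a(y)\,x^a\,(dx\wedge dy)^{1-p}\Big)
=\varphi_{(p-1)\mathbf 1}(y)\,(dy)^{1-p}.
$$
If $\res\varphi$ splits $Y$, then $\varphi$ splits $X$ with maximal multiplicity along $Y$.
\end{Lemma}

\begin{proof}
Only exponents with $|a|\geq(p-1)d$ occur. By \eqref{local}, the term with exponent $a$
sends $x^by^c$ into $\cI_Y$ unless $b=0$ and $a=(p-1)\mathbf 1$. This gives the first two
assertions. The function $\varphi(1)$ is constant, so it equals $1$ if it does so on $Y$.
\end{proof}

The map $\res$ is linear. It commutes with automorphisms of the pair $(X,Y)$.

\subsection{Initial monomials and the trace}

Let $A=k[x_1,\dots,x_d]$ and $\fm=(x_1,\dots,x_d)$. For $f\neq0$, let $\ini(f)$ be the
lexicographically largest among the monomials of least degree in $f$, where
$x_1>\dots>x_d$. Then $\ini(fg)=\ini(f)\ini(g)$. If $M\subset A$ is a finite dimensional
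subspace, the number of initial monomials of degree $j$ of its elements is
$\dim\,(M\cap\fm^j)/(M\cap\fm^{j+1})$.

For a power $q$ of $p$, define the additive map $\Tr_q:A\to A$ by
$$
\Tr_q(c\,x^b)=c^{1/q}\,x^{(b+\mathbf 1)/q-\mathbf 1}.
$$
It satisfies $\Tr_q(f^qH)=f\Tr_q(H)$. It preserves the order of the monomials which it
does not kill, and therefore
\begin{equation}\label{intr}
\ini(H)=x^{qa+(q-1)\mathbf 1}\quad\Longrightarrow\quad\ini(\Tr_qH)=x^a.
\end{equation}
The map $\Tr_q$ is the iterated trace $F_*\omega\to\omega$, written in the
trivialization $dx_1\wedge\dots\wedge dx_d$ \cite[\S1.3]{BK}. Hence it commutes with
every automorphism of $A$ of Jacobian determinant one.

\begin{Lemma}\label{lem:trace}
Let $(\sigma_t)_{t\in k}$ be an algebraic action of the additive group on $A$, and let
$\deg_\sigma f$ be the degree in $t$ of $\sigma_tf$. Suppose that some $x\in A$ has
$\deg_\sigma x=1$. If $\deg_\sigma H\leq qa+2(q-1)$ for an integer $a$, and
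$\Tr_qH\neq0$, then $\deg_\sigma\Tr_qH\leq a$.
\end{Lemma}

\begin{proof}
The Jacobian determinant of $\sigma_t$ is a unit of $A[t]$ with value $1$ at $t=0$. So it
is $1$, and $\sigma_t$ commutes with $\Tr_q$. Write $\sigma_tx=x+ty$. Then $y$ is a nonzero
invariant, and $\tau=x/y$ satisfies $\sigma_t\tau=\tau+t$. It follows that
$A[1/y]=R[\tau]$, where $R$ is the ring of invariants, and that $\deg_\sigma$ is the degree
in $\tau$.

Extend $\Tr_q$ to $A[1/y]$. For $b\in R$ we have
$$
\sigma_t\Tr_q(\tau^{q-1}b)=\Tr_q\big((\tau+t)^{q-1}b\big)
=\sum_{j=0}^{q-1}(-1)^j\,t^{(q-1-j)/q}\,\Tr_q(\tau^jb).
$$
The left side is a polynomial in $t$. Thus $\Tr_q(\tau^jb)=0$ for $0\le j<q-1$, and
$\Tr_q(\tau^{q-1}b)\in R$. Expanding $H$ in powers of $\tau$ now gives
$\deg_\sigma\Tr_qH\leq(\deg_\sigma H-q+1)/q<a+1$.
\end{proof}

\section{Group theory}

In this section and the next, $k$ has arbitrary characteristic. Let $(G,K)$ be one of the
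pairs \eqref{pairs}. Fix a pinning of $G$ preserved by $\theta$, with opposite Borel
subgroups $B=TU$ and $B^-$, simple roots $\alpha_i$ and simple root subgroups $u_i(t)$.
Nodes are numbered as in Bourbaki. We write weights as $\lambda=\sum\lambda_i\omega_i$ and
put $\rho=\sum\omega_i$. The notation $\lambda\leq\mu$ always means that
$\lambda_i\leq\mu_i$ for all $i$.

We use the standard description of $K$ (cf.~\cite[\S10.3]{Spr}). It is simply connected,
with Borel subgroup $T_KU_K=T^\theta U^\theta$. Its simple root subgroups and simple
coroots are $\prod_{i\in O}u_i(t)$ and $\sum_{i\in O}\alpha_i^\vee$, where $O$ runs over the
$\theta$-orbits of nodes. If $\bar\lambda$ denotes restriction to $T_K$, the fundamental
weights of $K$ are the $\bar\omega_i$, one for each orbit. Their sum is denoted $\rho_K$.
Put $\fu=\Lie U$. The dimension of $U_K$ is the number of $\theta$-orbits of positive roots,
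which is an upper bound for $\dim\fu^\theta$. So $\Lie U_K=\fu^\theta$.

\subsection{Highest weight vectors as polynomials}

Let $X=G/B^-$, and let $Y\subset X$ be the $K$-orbit of the base point. It is the flag
variety of $K$. We regard $U$ as an open subset of $X$, so that $Y\cap U=U_K$. Let
$\cL_\lambda$ be the line bundle whose space of sections is
$$
H^0(\lambda)=\{F\in k[G]\mid F(gb)=\lambda(b)^{-1}F(g)\text{ for }b\in B^-\}.
$$
Then $\omega_X^{-1}=\cL_{2\rho}$. Over $\CC$, and for dominant $\lambda$, the module
$H^0(\lambda)$ is the irreducible module $V(\lambda)$. For $0\neq f\in k[U]$ put
$$
\eps_i(f)=\deg_tf(u\,u_i(t)),\qquad\eps(f)=\sum_i\eps_i(f)\,\omega_i .
$$
We have $\eps(fg)=\eps(f)+\eps(g)$ and $\eps(\theta f)=\theta\eps(f)$. The zero function is
understood to satisfy every upper bound on $\eps$.

\begin{Lemma}\label{lem:sections}
Restriction to $U$ identifies $H^0(\lambda)$ with $\{f\in k[U]\mid\eps(f)\leq\lambda\}$.
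\end{Lemma}

\begin{proof}
Let $P_i\supset B$ and $P_i^-\supset B^-$ be the minimal parabolic subgroups of type $i$, and
let $U^i$ be the unipotent radical of $P_i$. The open set $U^iP_i^-/B^-$ is isomorphic to
$U^i\times\mathbb P^1$, and $\cL_\lambda$ is the pullback of $\cO(\lambda_i)$ there. So $f$
extends to this set exactly when $\eps_i(f)\leq\lambda_i$. These sets cover $X$ outside
codimension two.
\end{proof}

Let $A=k[U_K\backslash U]$, and let $\fm$ be the ideal of the base point. We say that
$f\in A$ has \emph{depth} $\gamma$, and write $f\in A_\gamma$, if
$f(tut^{-1})=\gamma(t)f(u)$ for all $t\in T_K$. By Lemma \ref{lem:sections},
\begin{equation}\label{M}
M(\lambda,\gamma)=\{f\in A_\gamma\mid\eps(f)\leq\lambda\}
\end{equation}
is the space of $U_K$-invariant vectors of weight $\bar\lambda-\gamma$ in $H^0(\lambda)$. The
map $U\to U_K\backslash U$ is smooth with fibre $U_K$ over the base point. Hence $f\in\fm^j$
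if and only if the corresponding section vanishes to order at least $j$ along $Y$.

The variety $U_K\backslash U$ is smooth and affine of dimension $d$. The cocharacter
$2\rho^\vee$ lies in $T_K$ and grades $A$ positively. So each $A_\gamma$ is finite
dimensional. By the graded Nakayama lemma, $A=k[x_1,\dots,x_d]$ for any
$x_1,\dots,x_d\in\fm$ which have depths and whose differentials at the base point are
independent. We call such elements \emph{coordinates}.

\subsection{Involutions}

Suppose that $\theta^2=1$. Then $\theta$ acts by $-1$ on $\fu/\fu^\theta$, and hence by
$(-1)^j$ on $\fm^j/\fm^{j+1}$. It also preserves each $A_\gamma$. In any coordinates,
\begin{equation}\label{intheta}
\ini(\theta f)=\ini(f).
\end{equation}

The nodes moved by $\theta$ form two chains of type $A_{r-1}$, which $\theta$ exchanges. In
the first four columns of \eqref{pairs} we have $r=n,n,2,3$. We name one chain
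$i_1,\dots,i_{r-1}$: respectively the nodes of the first factor, the nodes $1,\dots,n-1$, the
node $n$, and the nodes $1,3$. Put
$$
\xi_a=\omega_{i_a}-\theta\omega_{i_a}\quad(0<a<r),\qquad\xi_0=\xi_r=0,\qquad
\eta_a=\xi_a-\xi_{a-1}\quad(1\leq a\leq r).
$$
Then $\theta\eta_a=-\eta_a$ and $\eta_1+\dots+\eta_r=0$. The $\eta_a$ generate the lattice of
weights with $\bar\lambda=0$.

\subsection{Crossing systems}

Both theorems rest on the following data. The name refers to the residual normal crossings
of \cite{LMP}.

\begin{Definition}\label{def:cs}
A \emph{crossing system} consists of ordered coordinates $x_1,\dots,x_d$ and a finite list of
pairs $(f_j,\kappa_j)$, with $0\ne f_j\in A_{\gamma_j}$ and $\kappa_j$ a weight of $G$, such that:
\begin{enumerate}[(i)]
\item $\eps(f_j)\leq\kappa_j$ and $\sum_j\kappa_j=2\rho$;
\item $\ini\big(\prod_jf_j\big)=x_1\cdots x_d$;
\item the nonzero weights $\nu_j=\bar\kappa_j-\gamma_j$ are the fundamental weights of $K$, each
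occurring twice.
\end{enumerate}
If $\theta$ is an involution, we also require:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item each of $\eta_1,\dots,\eta_r$ occurs among the weights $\theta\kappa_j-\kappa_j$;
\item for each node $i$, some coordinate $x$ has $\eps_i(x)=1$.
\end{enumerate}
\end{Definition}

Constant functions $f_j=1$ are allowed.

\section{Matrix calculations}\label{sec:matrix}

\begin{Proposition}\label{prop:cs}
Each pair in \eqref{pairs} has a crossing system over $k$. For involutions, the depths of the
coordinates do not depend on $k$, and the $u_i(t)$ act on the coordinates by integral formulas
which do not depend on $k$.
\end{Proposition}

The proof takes up this section. For involutions we obtain the coordinates from a $G$-module
$J$ and a vector $e\in J$ fixed by $T_K$ and by the simple root subgroups of $K$. Such a vector
is fixed by a Borel subgroup of each simple $\SL_2$ in $K$, and hence by $K$. Let $J_+$ be the
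sum of the weight spaces on which $2\rho^\vee$ is positive, so that $e+J_+$ is $U$-stable. If
\begin{equation}\label{model}
\dim J_+=d\qquad\text{and}\qquad\fu\,e=J_+,
\end{equation}
then the entries of $u^{-1}e-e$ in a weight basis of $J_+$ are coordinates. Thus $A$ is the ring
of polynomial functions $f$ on $e+J_+$, and $\eps_i(f)$ is the degree in $t$ of $f(u_i(t)z)$ for
general $z\in e+J_+$.

\subsection{The diagonal}

Let $(g,h)\in\SL_n\times\SL_n$ act on $n\times n$ matrices by $z\mapsto gzh^{-1}$, and let $e$ be
the identity. Then $e+J_+$ consists of the upper unitriangular matrices $(x_{ab})$, and
\eqref{model} and (v) are clear. Order the variables by rows, from right to left in each row.

For $1\leq j\leq2n-1$, let $f_j$ be the minor whose antidiagonal consists of all $x_{ab}$ with
$a<b$ and $a+b=j+1$. Empty minors are $1$. Up to conventions, these are the minors of
\cite{LMP,Th}. The initial monomial of $f_j$ is its antidiagonal, which gives (ii).

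The rows of $f_j$ form an interval ending at $\lfloor j/2\rfloor$, and its columns form an interval
starting at $\lceil j/2\rceil+1$. With $\omega_0=\omega_n=0$ we may therefore take
$\kappa_j=(\omega_{\lfloor j/2\rfloor},\omega_{\lceil j/2\rceil})$, and (i) holds. Subtracting the
depth gives $\nu_j=\omega_{j\bmod n}$, which is (iii). Finally $\theta\kappa_j-\kappa_j=\eta_a$ for
$j=2a-1$.

\subsection{The symplectic group}

Put $m=2n$. Let $\SL_m$ act on alternating matrices by $z\mapsto gzg^T$. Let $e$ be antidiagonal
with $e_{a,m+1-a}=(-1)^a$. The element $u_i(t)$ adds $t$ times row $i+1$ to row $i$, and does the
same for columns. So $e$ is fixed by $u_n(t)$ and by $u_i(t)u_{m-i}(t)$ for $i<n$.

The space $J_+$ has the $n(n-1)$ coordinates $x_{ab}$ with $a<b$ and $a+b\leq m$. The matrix unit
$E_{a,m+1-b}\in\fu$ sends $e$ to the basis vector indexed by $(a,b)$, up to sign. This proves
\eqref{model}. Condition (v) holds because $\eps_1(x_{13})=1$ and $\eps_i(x_{1i})=1$ for $i\geq2$.
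Order the variables by $x_{12}>x_{13}>\dots>x_{23}>\cdots$.

For $1\leq j\leq m-1$ put $c=\lfloor(m-j)/2\rfloor$, and let
$$
f_j=\det(z_{ab})_{1\leq a\leq c,\ j+1\leq b\leq j+c},\qquad\kappa_j=\omega_c+\omega_{j+c},
$$
where $\omega_0=0$. Add the pair $(1,\omega_n)$ to the list.

The row operation of $u_i(t)$ affects $f_j$ only for $i=c$, and the column operation only for
$i=j+c$. Hence $\eps(f_j)\leq\kappa_j$. As $j$ varies, $c$ takes each of the values
$1,\dots,n-1$ twice. The number $j+c$ takes the value $n$ once and each of $n+1,\dots,m-1$ twice.
This proves (i).

Since $2c+j\leq m$, every entry of the minor $f_j$ is zero or a variable up to sign. The largest
variable present is $x_{1,j+1}$, and it occurs only in the upper left corner. The same statement
holds for $x_{2,j+2}$ after deleting the first row and column, and so on. Thus
$\ini(f_j)=\prod_{a\leq c}x_{a,a+j}$, which proves (ii).

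The depth of $f_j$ is the restriction of $\omega_c+\omega_{j+c}-\omega_j$. So $\nu_j=\bar\omega_j$,
and with the added pair we get (iii). For $j=m+1-2a$ and $1\le a\le n$ we have
$\kappa_j=\omega_{a-1}+\omega_{m-a}$, so $\theta\kappa_j-\kappa_j=\eta_a$. This is (iv).

\subsection{The spin groups}\label{spin}

Let $J$ be the vector representation of $\Spin_{2n+2}$, with weights
$\pm\epsilon_1,\dots,\pm\epsilon_{n+1}$. A minuscule module has a weight basis $(v_\chi)$ in which
$u_i(t)v_\chi=v_\chi+tv_{\chi+\alpha_i}$, the last term being absent if $\chi+\alpha_i$ is not a
weight \cite{Ge}. Take $e=v_{\epsilon_{n+1}}-v_{-\epsilon_{n+1}}$. Then $J_+$ has coordinates
$x_1,\dots,x_n$ of depths $\bar\epsilon_1,\dots,\bar\epsilon_n$, and the roots
$\epsilon_a-\epsilon_{n+1}$ give \eqref{model}.

For $i<n$ the element $u_i(t)$ adds $tx_{i+1}$ to $x_i$. The elements $u_n(t)$ and $u_{n+1}(t)$ add
$t$ and $-t$ to $x_n$. Take the pairs
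\begin{equation}\label{spinlist}
(x_1,\omega_1),\ \dots,\ (x_{n-1},\omega_{n-1}),\ (x_n,\omega_n+\omega_{n+1}),
\end{equation}
for which $\nu=0,\bar\omega_1,\dots,\bar\omega_{n-1}$, together with $(1,\omega_i)$ for
$1\leq i\leq n+1$. Conditions (i)--(v) follow at once.

\subsection{The pair $F_4\subset E_6$}

Let $J$ be the $27$-dimensional module of highest weight $\omega_6$, with a basis as in
\S\ref{spin}. The weights on which $2\rho^\vee$ vanishes are
$$
\eta_1=\omega_1-\omega_6,\qquad\eta_2=\omega_3+\omega_6-\omega_1-\omega_5,\qquad
\eta_3=\omega_5-\omega_3 .
$$
Put $e=v_{\eta_1}-v_{\eta_2}+v_{\eta_3}$. The twelve coordinates on $J_+$ correspond to the
following weights.
$$
\begin{array}{ll|ll|ll}
x_1&\omega_6&x_5&\omega_3-\omega_2&x_9&\omega_1+\omega_5-\omega_4\\
x_2&\omega_5-\omega_6&x_6&\omega_1+\omega_2-\omega_3&x_{10}&\omega_4-\omega_1-\omega_2\\
x_3&\omega_4-\omega_5&x_7&\omega_1+\omega_4-\omega_2-\omega_3&x_{11}&\omega_1+\omega_6-\omega_5\\
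x_4&\omega_2+\omega_3-\omega_4&x_8&\omega_2-\omega_1&x_{12}&\omega_3+\omega_5-\omega_1-\omega_4
\end{array}
$$
The action on $e+J_+$ can be read from this table. Below, $x\to y$ means that $x$ is replaced by
$x+ty$, and coordinates not listed are fixed.
$$
\begin{array}{lllll}
u_1:&x_6\to x_8,&x_7\to x_{10},&x_9\to x_{12},&x_{11}\to-1\\
u_2:&x_4\to x_5,&x_6\to x_7,&x_8\to x_{10}\\
u_3:&x_4\to x_6,&x_5\to x_7,&x_{12}\to1\\
u_4:&x_3\to x_4,&x_7\to x_9,&x_{10}\to x_{12}\\
u_5:&x_2\to x_3,&x_9\to x_{11},&x_{12}\to-1\\
u_6:&x_1\to x_2,&x_{11}\to1
\end{array}
$$
In particular $e$ is fixed by $u_2(t)$, $u_4(t)$, $u_1(t)u_6(t)$ and $u_3(t)u_5(t)$.

To check \eqref{model}, let $\chi$ be a weight of $J_+$. The weights of $J$ have square length $4/3$,
and distinct weights have inner product $1/3$ or $-2/3$. Since $\eta_1+\eta_2+\eta_3=0$, the three
products $(\chi,\eta_a)$ are $1/3,1/3,-2/3$ in some order, and $(\eta_a,\eta_b)=-2/3$ for $a\ne b$.
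Choose $a$ with $(\chi,\eta_a)=1/3$. Then $\beta=\chi-\eta_a$ is a positive root, and
$(\beta,\eta_b)\geq0$ for $b\neq a$. So the root vector of $\beta$ sends $e$ to $\pm v_\chi$.

Now put
$$
P=x_4x_7-x_5x_6,\qquad Q=x_4x_{10}-x_5x_8,\qquad R=x_6x_{10}-x_7x_8 .
$$
In the notation above, the only changes in these three polynomials are
$$
u_1:\ P\to Q,\qquad u_3:\ Q\to R,\qquad
u_4:\ P\to x_4x_9,\ \ Q\to x_4x_{12},\ \ R\to x_6x_{12}-x_8x_9 .
$$
Substitution gives $\eps(f)\leq\kappa$ in each row of the next table.
$$
\begin{array}{l|l|l|c|c}
f&\kappa&\ini(f)&\nu&\theta\kappa-\kappa\\ \hline
x_1&\omega_6&x_1&0&\eta_1\\
x_2x_{11}-x_3x_9+P&\omega_1+\omega_6&x_2x_{11}&\bar\omega_6&0\\
x_3x_9-P&\omega_1+\omega_5&x_3x_9&\bar\omega_5&\eta_2\\
Px_{12}-Qx_9&\omega_3+\omega_5&x_4x_7x_{12}&\bar\omega_4&0\\
R&\omega_4&x_6x_{10}&\bar\omega_3&0\\
x_5&\omega_3&x_5&\bar\omega_2&\eta_3\\
x_8&\omega_2&x_8&\bar\omega_1&0\\
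1&\omega_2&1&\bar\omega_2&0\\
1&\omega_4&1&\bar\omega_4&0
\end{array}
$$
As $\bar\omega_1=\bar\omega_6$ and $\bar\omega_3=\bar\omega_5$, the last four columns give
(i)--(iv). Condition (v) is visible in the list of substitutions.

\subsection{Triality}

The group $G_2$ is fixed by all diagram automorphisms of $\Spin_8$. Hence the functions
$x_1,x_2,x_3$ of \S\ref{spin}, formed for the involution $(3\,4)$, belong to $A$. So do their images
$x_1',x_2',x_3'$ under the involution $(1\,3)$. The common kernel in $\fu$ of the six differentials
is $\fu^{(3\,4)}\cap\fu^{(1\,4)}$. It lies in $\fu^\theta$, which has codimension six. So these
functions are coordinates.

Take the three pairs \eqref{spinlist} and their images under $(1\,3)$. The weights $\kappa$ add up
to $2\rho$, and the weights $\nu$ are $0,\bar\omega_1,\bar\omega_2$, each twice. This gives
(i)--(iii), and Proposition \ref{prop:cs} is proved.\qed

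\section{The Frobenius splitting along the folded flag variety}

\begin{Theorem}\label{thm:split}
Let $(G,K)$ be one of the pairs \eqref{pairs}, over an algebraically closed field of any
characteristic $p>0$. Then the flag variety $X$ of $G$ has a Frobenius splitting of maximal
multiplicity along the flag variety $Y$ of $K$.
\end{Theorem}

\begin{proof}
Take a crossing system. By (iii), its list can be divided into two parts such that the $\nu_j$ in
each part add up to $\rho_K$. Let $s_1$ and $s_2$ be the products of the $f_j$ in the two parts. By
(i) and \eqref{M}, they are $U_K$-invariant sections of weight $\rho_K$ of two line bundles whose
tensor product is $\omega_X^{-1}$. By (ii), their orders $d_1,d_2$ along $Y$ add up to $d$.

Let $\St$ be the Steinberg module of $K$, with highest weight vector $v$. It is both the Weyl module
and the induced module of highest weight $(p-1)\rho_K$ \cite[II.3.18]{Ja}. By the universal property
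of Weyl modules, there are $K$-maps from $\St$ sending $v$ to $s_1^{p-1}$ and to $s_2^{p-1}$. Since
$Y$ is $K$-stable, their images vanish on $Y$ to orders at least $(p-1)d_1$ and $(p-1)d_2$. Their
product is a $K$-map
$$
\Phi:\St\otimes\St\longrightarrow H^0(X,\cI_Y^{(p-1)d}\otimes\omega_X^{1-p}).
$$
The initial monomial of $\Phi(v\otimes v)=(s_1s_2)^{p-1}$ is $(x_1\cdots x_d)^{p-1}$. Extend
$x_1,\dots,x_d$ to local coordinates on $U$ at the identity. Lemma \ref{lem:res} then shows that
$\res\Phi(v\otimes v)\neq0$.

The target $H^0(Y,\omega_Y^{1-p})$ of $\res$ is the induced module of highest weight $2(p-1)\rho_K$.
This weight has multiplicity one in $\St\otimes\St$. By Frobenius reciprocity, $\res\circ\,\Phi$ is
therefore a nonzero multiple of the multiplication map. That map is surjective
\cite[Theorem 3.1.2]{BK}, and $Y$ is Frobenius split \cite[\S2.2]{BK}. So some element of the image
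of $\Phi$ restricts to a splitting of $Y$, and Lemma \ref{lem:res} applies.
\end{proof}

The general results of \cite[\S2]{LT} now give the following.

\begin{Corollary}
The blow-up of $X$ along $Y$ is Frobenius split compatibly with its exceptional divisor, the
projectivized normal bundle of $Y$.
\end{Corollary}

\section{Schur positivity for branching}\label{sec:branch}

Recall that one finite sequence \emph{majorizes} another of the same length if they have the same
sum and, for every $a$, the sum of the $a$ largest terms of the first is at least that of the
second. For sequences $(b,c)$ and $(b',c')$ this means $b+c=b'+c'$ and $|b'-c'|\leq|b-c|$. Let
$$
\gr^jV(\lambda)=H^0(X,\cI_Y^j\otimes\cL_\lambda)/H^0(X,\cI_Y^{j+1}\otimes\cL_\lambda).
$$
For the diagonal, this is the image of the $j$-th Gaussian map.

\begin{Theorem}\label{thm:branch}
Let $(G,K)$ be one of the pairs \eqref{pairs} over $\CC$, and let $\lambda,\mu$ be dominant weights of
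$G$. Suppose that the values of $\lambda$ majorize those of $\mu$ on each $\theta$-orbit of positive
coroots. Then $V(\lambda)$ is isomorphic, as a $K$-module, to a submodule of $V(\mu)$.

If $\theta$ is an involution, it is enough to assume that $\bar\lambda=\bar\mu$ and
\begin{equation}\label{hyp}
|\langle\mu-\theta\mu,\beta^\vee\rangle|\leq|\langle\lambda-\theta\lambda,\beta^\vee\rangle|
\quad\text{for }\beta=\alpha_{i_a}+\dots+\alpha_{i_{b-1}},\ 1\leq a<b\leq r.
\end{equation}
In this case $\gr^jV(\lambda)$ embeds in $\gr^jV(\mu)$ for every $j$.
\end{Theorem}

The following special case is the analogue of Okounkov's inequality.

\begin{Corollary}\label{cor:mid}
If $\theta$ is an involution and $\lambda+\theta\lambda=2\mu$, then $V(\lambda)|_K$ embeds in
$V(\mu)|_K$.
\end{Corollary}

\begin{Example}
For $\Sp_{2n}\subset\SL_{2n}$, let $\lambda$ and $\mu$ be given by partitions $(l_a)$ and $(m_a)$ with
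at most $2n$ parts, and put $a'=2n+1-a$. The hypothesis says that $l_a-l_{a'}=m_a-m_{a'}$ and
$$
|m_a+m_{a'}-m_b-m_{b'}|\leq|l_a+l_{a'}-l_b-l_{b'}|\qquad(1\leq a,b\leq n).
$$
For $F_4\subset E_6$, it says that $\lambda_2$, $\lambda_4$, $\lambda_1+\lambda_6$ and
$\lambda_3+\lambda_5$ do not change when $\lambda$ is replaced by $\mu$, and that none of
$$
|\lambda_1-\lambda_6|,\qquad|\lambda_3-\lambda_5|,\qquad|\lambda_1+\lambda_3-\lambda_5-\lambda_6|
$$
increases. For instance, $V(2\omega_1)$ has $F_4$-constituents of dimensions $1,26,324$, and
$V(\omega_1+\omega_6)$ has constituents of dimensions $1,26,26,273,324$.
\end{Example}

\begin{Remark}\label{sharp}
For $m\geq3$, the $\SL_m$-module $V(2\omega_1)$ has a nonzero $\SO_m$-invariant vector, and
$V(\omega_1+\omega_{m-1})$ has none. So Corollary \ref{cor:mid} fails for the diagram automorphism of
$\SL_{2n+1}$. It also fails if $\Sp_{2n}$ is replaced by $\SO_{2n}$.
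\end{Remark}

The proof of the theorem passes through positive characteristic.

\subsection{Moving a highest weight vector}

Let $\theta$ be an involution and let $k$ have characteristic $p>0$. Fix a crossing system. For
$S\subset\{1,\dots,r\}$ put $\eta_S=\sum_{a\in S}\eta_a$.

\begin{Lemma}\label{lem:move}
Let $f,g\in A_\gamma$ be nonzero with $\ini(f)=\ini(g)$. Suppose that
$$
\eps(f)\leq\lambda,\qquad\eps(g)\leq\lambda-\sum_ac_a\eta_a
$$
for some integers $c_a$. Let $S$ be a nonempty proper subset of $\{1,\dots,r\}$ such that $c_a>c_b$
whenever $a\in S$ and $b\notin S$. Then there is an $h\in A_\gamma$ with $\ini(h)=\ini(f)$ and
$\eps(h)\leq\lambda-\eta_S$.
\end{Lemma}

\begin{proof}
As $\sum\eta_a=0$, we may add a constant to all the $c_a$. So assume that $c_a\geq1$ on $S$ and
$c_a\leq0$ off $S$. Choose a power $q$ of $p$ larger than all $|c_a|$, and put
$$
t_a=\begin{cases}c_a-1&\text{if }a\in S,\\ c_a+q-1&\text{if }a\notin S.\end{cases}
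$$
Then $0\leq t_a\leq q-1$ and $\sum t_a\eta_a=\sum c_a\eta_a-q\eta_S$.

By (iv), we can number the crossing system so that $\theta\kappa_a-\kappa_a=\eta_a$ for $a\leq r$. Set
$t_j=0$ for $j>r$, and define
$$
H=f^{q-1}g\prod_jf_j^{\,q-1-t_j}(\theta f_j)^{t_j},\qquad h=\Tr_qH .
$$
By \eqref{intheta} and (ii), we have $\ini(H)=\ini(f)^q(x_1\cdots x_d)^{q-1}$. Thus
$\ini(h)=\ini(f)$ by \eqref{intr}. All monomials of $H$ have the same depth, so the same is true
of $h$, and $h\in A_\gamma$. Finally, (i) gives
$$
\eps(H)\leq q\lambda-\sum_ac_a\eta_a+2(q-1)\rho+\sum_at_a\eta_a=q(\lambda-\eta_S)+2(q-1)\rho .
$$
By (v), Lemma \ref{lem:trace} applies to each $u_i(t)$. It gives $\eps(h)\leq\lambda-\eta_S$.
\end{proof}

The lemma says that, within a coset of the lattice spanned by the $\eta_a$, the weights at which a
given initial monomial occurs form an $L$-convex set. This is the kind of convexity used in \cite{Sp}.

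\begin{Proposition}\label{prop:in}
Suppose that $\bar\lambda=\bar\mu$ and that \eqref{hyp} holds. Then every initial monomial of
$M(\lambda,\gamma)$ is an initial monomial of $M(\mu,\gamma)$.
\end{Proposition}

\begin{proof}
Write
$$
\lambda-\theta\lambda=\sum z_a\eta_a,\qquad\lambda-\mu=\sum y_a\eta_a
$$
with integers $z_a,y_a$ and $\min y_a=0$. Then $\mu-\theta\mu=\sum(z_a-2y_a)\eta_a$. For the root
$\beta$ in \eqref{hyp} we have $\langle\lambda-\theta\lambda,\beta^\vee\rangle=z_a-z_b$, and similarly
for $\mu$. So \eqref{hyp} says that $y_a-y_b$ lies weakly between $0$ and $z_a-z_b$, for all $a$ and $b$.

Let $0\neq f\in M(\lambda,\gamma)$ and put $g=\theta f$. Then $g\in M(\theta\lambda,\gamma)$ and
$\ini(g)=\ini(f)$. For $l\geq0$ put
$$
\lambda^{(l)}=\lambda-\sum_a\min(y_a,l)\,\eta_a .
$$
We show by induction on $l$ that $\ini(f)$ is an initial monomial of $M(\lambda^{(l)},\gamma)$. This
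is clear for $l=0$, and it suffices because $\lambda^{(l)}=\mu$ for $l=\max y_a$.

Let $l<\max y_a$. The set $S=\{a\mid y_a>l\}$ is nonempty and proper, and
$\lambda^{(l+1)}=\lambda^{(l)}-\eta_S$. Moreover $\theta\lambda=\lambda^{(l)}-\sum c_a\eta_a$ with
$c_a=z_a-\min(y_a,l)$. For $a\in S$ and $b\notin S$ we have $z_a-z_b\geq y_a-y_b$, and hence
$$
c_a-c_b=z_a-z_b-l+y_b\geq y_a-l>0 .
$$
Apply Lemma \ref{lem:move} to $g$ and to the element of $M(\lambda^{(l)},\gamma)$ supplied by the
induction hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:branch}}

Suppose first that $\theta$ is an involution. Majorization implies \eqref{hyp}. On the orbits of
simple coroots it also implies $\bar\lambda=\bar\mu$. So we work under these two assumptions.

Fix $\gamma$ and $j$. By Proposition \ref{prop:cs}, the space $A_\gamma$ has a finite monomial basis
which does not depend on $k$. In this basis, $M(\lambda,\gamma)\cap\fm^j$ is defined by a fixed finite
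system of linear equations with integer coefficients. Its dimension over $\CC$ therefore equals its
dimension in all large characteristics. The same holds with $\mu$ for $\lambda$ and with $j+1$ for $j$.
Counting initial monomials of degree $j$ in Proposition \ref{prop:in}, we obtain over $\CC$
$$
\dim\frac{M(\lambda,\gamma)\cap\fm^j}{M(\lambda,\gamma)\cap\fm^{j+1}}\ \leq\
\dim\frac{M(\mu,\gamma)\cap\fm^j}{M(\mu,\gamma)\cap\fm^{j+1}} .
$$
By \eqref{M} and complete reducibility, the two sides are the multiplicities of the simple $K$-module
of highest weight $\bar\lambda-\gamma=\bar\mu-\gamma$ in $\gr^jV(\lambda)$ and in $\gr^jV(\mu)$. This
proves the graded assertion. Summing over $j$ gives the embedding of $V(\lambda)$ in $V(\mu)$.

For triality, the hypothesis implies that $\lambda_2=\mu_2$ and that $(\lambda_1,\lambda_3,\lambda_4)$
majorizes $(\mu_1,\mu_3,\mu_4)$. The second triple is then reached from the first by finitely many
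steps, each of which exchanges two entries or moves one unit from a larger entry to a smaller one. Each
step satisfies the hypothesis of the theorem for the involution exchanging the two nodes involved. The
fixed group of that involution contains $G_2$, so the resulting embeddings compose to an embedding of
$G_2$-modules.\qed

\end{document}
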